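\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[M\"obius symmetries and rigidity]{M\"obius symmetries at infinity and rigidity of geodesic flows on covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\bM}{\partial\widetilde M}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{abstract}
Mitsutani proved that a closed manifold of strictly $\frac14$-pinched negative curvature has constant curvature if the foliated centralizer of the geodesic flow on its universal cover is not discrete modulo the flow. We give a short proof which takes place on the ideal boundary. Its main step is an elementary estimate showing that the M\"obius group of the boundary has no small subgroups. The horospherical foliations are only required to be continuous, so the same proof applies without pinching and shows that the manifold is locally symmetric.
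\end{abstract}

\maketitle

\section{Introduction}

A closed negatively curved manifold has a finite isometry group, so one has to pass to covers to recognize the locally symmetric metrics by their symmetries. Eberlein \cite{eb} showed that these are the only negatively curved metrics for which the universal cover has a non-discrete isometry group, and Farb and Weinberger \cite{fw} developed this into a theory for all closed aspherical manifolds. Mitsutani \cite{mit} found a dynamical counterpart, in which symmetries of the geodesic flow take the place of isometries. The purpose of this paper is to give a simpler proof of that result.

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of dimension $n\geq2$ and negative sectional curvature, scaled so that $K\leq-1$. We write $\tM$ for its universal cover, $\Gamma$ for the deck group, $\varphi^t$ for the geodesic flow on the unit tangent bundle $S\tM$, and $W^s$, $W^u$ for the strong stable and unstable (or horospherical) foliations of $\varphi^t$.

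\begin{definition}[\cite{mit}]
The \emph{foliated centralizer} $G$ consists of the $C^\infty$ diffeomorphisms $\psi$ of $S\tM$ such that
\begin{enumerate}
\item[(a)] $\psi\circ\varphi^t=\varphi^t\circ\psi$ for all $t\in\R$;
\item[(b)] $\psi(W^s(v))=W^s(\psi v)$ and $\psi(W^u(v))=W^u(\psi v)$ for all $v\in S\tM$.
\end{enumerate}
It carries the compact-open topology. The \emph{reduced foliated centralizer} is the quotient $G_c=G/\{\varphi^t:t\in\R\}$.
\end{definition}

\begin{main}\label{main}
If $G_c$ is not discrete, then $(M,g)$ is locally symmetric. If in addition $-4<K\leq-1$, then $(M,g)$ is homothetic to a real hyperbolic manifold.
\end{main}

The second assertion, for $n\geq 3$, is the main theorem of \cite{mit}. The first is raised there as a question. We obtain it at no extra cost, since pinching enters our proof only in its last sentence.

\subsection{Hidden Symmetries.}
For $n\geq3$, a diffeomorphism commuting with the geodesic flow of a finite cover of $M$ lifts to an element of $G$. By analogy with the hidden symmetries of \cite{fwhid}, it is asked in \cite[Section 1.1]{mit} whether infinitely many such symmetries force rigidity. The obstacle identified there is that $\Gamma$ might have infinite index in a discrete $G_c$. Our argument rules this out.

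\begin{corollary}\label{hidden}
If $(M,g)$ is not locally symmetric, then $\Gamma$ has finite index in $G_c$.
\end{corollary}

\subsection{M\"obius Structures.}
Let $\rho$ be a visual metric on the ideal boundary $\bM$ (Subsection \ref{ssec:boundary}). A homeomorphism $f$ of $\bM$ is \emph{M\"obius} if there is a function $c_f\colon\bM\to\R$ with
\[
\rho(f\xi,f\eta)^2=e^{-c_f(\xi)}e^{-c_f(\eta)}\rho(\xi,\eta)^2\qquad\text{for all }\xi,\eta\in\bM.
\]
These are the homeomorphisms preserving cross-ratios. They form a group $H$, which is a topological group for the topology of uniform convergence. The relation between M\"obius maps and conjugacies of geodesic flows is known from the work of Otal \cite{otal92}, Bourdon \cite{bourdon} and Biswas \cite{biswas}. It gives a continuous injection $G_c\to H$, and we work with $H$ instead of $G$. The gain is that local compactness of $H$ is immediate. The loss is that its elements are not known to be differentiable, so that the theorem of Bochner and Montgomery \cite{bm} used in \cite{mit} is unavailable. We replace it with a direct proof of the following.

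\begin{main}\label{lie}
The M\"obius group $H$ is locally compact and has no small subgroups. Consequently it is a Lie group.
\end{main}

Our overall strategy is closest to that of Furman \cite{furman}, who characterizes locally symmetric spaces in a coarse-geometric setting by means of a locally compact group containing $\Gamma$ as a cocompact lattice. Proposition \ref{model} below is an easy case of the structure theory of groups acting on hyperbolic spaces, for which see \cite{mms} and \cite[Theorem 1]{ham09}. That theory leaves open the possibility of a non-discrete totally disconnected group, and excluding it is a case of the Hilbert--Smith problem. Mj \cite{mj} treated boundary actions under a restriction on the Hausdorff dimension, and a proof of the full Hilbert--Smith conjecture, which would also show that $H$ is a Lie group, has been announced in \cite{hs}. None of these results is used here. The ingredient that we believe to be new is the argument of Lemma \ref{quadratic} and Proposition \ref{nss}, which needs only angle comparison and Taylor's formula.

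\subsection{Outline of the Proof.}
Suppose that a small subgroup of $H$ moves the directions at points of $\tM$ by about $\theta$. The Gromov product vanishes to second order at pairs of opposite directions, and this forces the functions $c_f$ to be $O(\theta^2)$. But the displacement of directions is the gradient of $c_f$ with respect to the basepoint, and the Hessian is small. These facts are compatible only if $\theta=0$, which proves Theorem \ref{lie} (Section \ref{sec:lie}).

If the Lie group $H$ is not discrete, the north-south dynamics of $\Gamma$ shows that it is semisimple. Then $\Gamma$ acts cocompactly on its symmetric space, and the Cartan decomposition shows that the quotient has the marked length spectrum of $M$, up to scale. Marked length spectrum rigidity finishes the proof (Section \ref{sec:model}).

\begin{remark}
We use two deep results, Theorems \ref{gy} and \ref{mls}. The first is the solution of Hilbert's fifth problem, on which \cite{mit} also relies. The second is Hamenst\"adt's marked length spectrum version of the theorem of Besson, Courtois and Gallot with which \cite{mit} ends. Some input of this kind is to be expected, because Theorem \ref{main} implies that hyperbolic manifolds are determined by the smooth conjugacy class of their geodesic flows. We do not need the $C^1$ regularity of the Anosov splitting, the Kanai connection and its normal forms, Journ\'e's theorem, cocycle holonomies, the triviality of invariant foliations of $\bM$, or the classification theorem of Benoist, Foulon and Labourie \cite{bfl}.
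\end{remark}

\section{Preliminaries}\label{sec:prel}

We collect here the known results used in the proof.

\subsection{Lie Groups and Symmetric Spaces}
A topological group has \emph{no small subgroups} if some neighborhood of the identity contains no non-trivial subgroup. Lie groups are finite-dimensional, and may be discrete.

\begin{theorem}[Gleason, Yamabe; see \cite{yam,mz}]\label{gy}
A locally compact Hausdorff group with no small subgroups is a Lie group.
\end{theorem}

\begin{theorem}[Cartan; see \cite{helg,ebbook}]\label{cartan}
Let $\h$ be a real semisimple Lie algebra, and let $A$ be an open subgroup of $\Aut(\h)$.
\begin{enumerate}
\item[(a)] The group $A$ acts properly, transitively and isometrically on a symmetric space $Y$ of non-compact type (a point if $\h$ is compact). Each geodesic of $Y$ is an orbit of a one-parameter subgroup of $A$.
\item[(b)] If $Y$ is not a point and contains no flat plane, then $A$ is transitive on the unit tangent bundle of $Y$. In this case the sectional curvature of $Y$ is either a negative constant or has range $[-4\lambda,-\lambda]$ for some $\lambda>0$.
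\end{enumerate}
\end{theorem}

\subsection{Geodesic Flows and the Ideal Boundary}\label{ssec:boundary}
General references for this subsection are \cite{bh,ebbook,bourdon}. Fix $o\in\tM$. For $v\in S\tM$, let $\pi v\in\tM$ be its footpoint and $v_\pm\in\bM$ the endpoints of its geodesic. Let $v_x(\xi)$ be the unit vector at $x$ pointing to $\xi$. The map $(x,\xi)\mapsto v_x(\xi)$ is a homeomorphism from $\tM\times\bM$ to $S\tM$.

\subsubsection{Busemann functions}
The Busemann function
\[
b_\xi(x)=\lim_{y\to\xi}\big(d(x,y)-d(o,y)\big)
\]
is $C^2$ in $x$, with gradient $\nabla b_\xi(x)=-v_x(\xi)$ \cite{hih}. Its Hessian $\nabla^2b_\xi(x)$ is continuous in $(x,\xi)$. This is a restatement of the continuity of the stable bundle, which at $v=v_x(\xi)$ is the graph of $-\nabla^2b_\xi(x)$ over $v^\perp$.

Put $\beta_\pm(v)=b_{v_\pm}(\pi v)$, so that $\beta_\pm(\varphi^tv)=\beta_\pm(v)\mp t$. The leaves of $W^s$ are the level sets of $v\mapsto(v_+,\beta_+(v))$, and those of $W^u$ are the level sets of $v\mapsto(v_-,\beta_-(v))$.

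\subsubsection{Gromov products}
For distinct $\xi,\eta\in\bM$, we denote twice their Gromov product at $x$ by
\[
P_x(\xi,\eta)=\lim_{y\to\xi,\ z\to\eta}\big(d(x,y)+d(x,z)-d(y,z)\big).
\]
It is continuous, symmetric and non-negative, it vanishes if $x$ lies on the geodesic joining $\xi$ and $\eta$, and it satisfies
\begin{equation}\label{base}
P_x(\xi,\eta)=P_o(\xi,\eta)+b_\xi(x)+b_\eta(x).
\end{equation}
The \emph{visual metric} $\rho=e^{-P_o/2}$ is a metric inducing the topology of $\bM$ \cite{bourdon}.

Let $\alpha$ be the angle at $x$ between the rays to $\xi$ and $\eta$, and let $y,z$ be the points at distance $t$ along these rays. Since $K\leq-1$, comparison with the hyperbolic plane gives $\sinh(d(y,z)/2)\geq\sinh(t)\sin(\alpha/2)$. Squaring and letting $t\to\infty$, we get
\begin{equation}\label{angle}
e^{-P_x(\xi,\eta)}\geq\sin^2(\alpha/2)=1-\tfrac14\|v_x(\xi)+v_x(\eta)\|^2.
\end{equation}

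\subsubsection{The action of $\Gamma$}
The group $\Gamma$ is infinite and torsion-free. Each of its orbits in $\bM$ is dense, and it acts cocompactly on the space of triples of distinct points of $\bM$ (see \cite{bowditch}). Every $\gamma\neq1$ has two fixed points $\gamma_\pm\in\bM$, and $\gamma^{\pm k}\to\gamma_\pm$ locally uniformly on $\bM\setminus\{\gamma_\mp\}$ as $k\to\infty$. The closed geodesic of $M$ in the class of $\gamma$ has length
\[
\ell_M(\gamma)=\lim_{k\to\infty}d(o,\gamma^ko)/k.
\]

\begin{theorem}[{\cite[Corollary to Theorem A]{ham99}, based on \cite{bcg}}]\label{mls}
Let $M_0$ be a closed negatively curved locally symmetric manifold. If there is an isomorphism $\Psi\colon\pi_1(M)\to\pi_1(M_0)$ with $\ell_{M_0}\circ\Psi=\ell_M$, then $M$ and $M_0$ are isometric.
\end{theorem}

For surfaces this is due to Otal \cite{otal90} and Croke \cite{croke}.

\section{Theorem \ref{lie}: No Small Subgroups in the M\"obius Group}\label{sec:lie}

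For a homeomorphism $f$ of $\bM$ put $\Delta_f(\xi,\eta)=P_o(f\xi,f\eta)-P_o(\xi,\eta)$. By definition, $f\in H$ if there is a function $c_f$ with
\begin{equation}\label{mob}
\Delta_f(\xi,\eta)=c_f(\xi)+c_f(\eta)\qquad\text{for all }\xi\neq\eta.
\end{equation}
For three distinct points we then have
\begin{equation}\label{three}
2c_f(\xi)=\Delta_f(\xi,\eta)+\Delta_f(\xi,\zeta)-\Delta_f(\eta,\zeta).
\end{equation}
So $c_f$ is unique and $c_f(\xi)$ is continuous in $(f,\xi)$. Uniqueness gives the cocycle identity $c_{fh}=c_f\circ h+c_h$. Hence $|f|:=\max|c_f|$ is a continuous function on $H$, with $|f^{-1}|=|f|$ and $|fh|\leq|f|+|h|$.

For $\gamma\in\Gamma$ we have $P_o(\gamma\xi,\gamma\eta)=P_{\gamma^{-1}o}(\xi,\eta)$. By \eqref{base}, $\gamma$ is M\"obius with $c_\gamma(\xi)=b_\xi(\gamma^{-1}o)$, and therefore
\begin{equation}\label{norm}
|\gamma|=d(o,\gamma o).
\end{equation}
In particular, $\Gamma$ is a discrete subgroup of $H$.

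\begin{lemma}\label{compact}
The sets $C_R=\{f\in H:|f|\leq R\}$ are compact, and $H=\Gamma C_R$ for some $R$.
\end{lemma}

\begin{proof}
The elements of $C_R$ and their inverses are $e^R$-Lipschitz for $\rho$. By the Arzel\`a--Ascoli theorem, any sequence in $C_R$ has a subsequence $f_k$ converging uniformly to a homeomorphism $f$. The functions $c_{f_k}$ converge pointwise by \eqref{three}, and passing to the limit in \eqref{mob} gives $f\in C_R$.

Fix three distinct points $\xi_1,\xi_2,\xi_3$. Choose $\delta>0$ such that this triple is $2\delta$-separated and every triple of distinct points has a $2\delta$-separated $\Gamma$-translate. It suffices to bound $|f|$ for those $f\in H$ for which $f\xi_1,f\xi_2,f\xi_3$ is $2\delta$-separated. Put $D=-2\log\delta$, so that $|\Delta_f(\xi,\eta)|\leq D$ whenever $\rho(\xi,\eta)$ and $\rho(f\xi,f\eta)$ are both at least $\delta$. Then $|c_f(\xi_i)|\leq3D/2$ by \eqref{three}. Given any $\xi$, at most one index $i$ has $\rho(\xi,\xi_i)<\delta$, and at most one has $\rho(f\xi,f\xi_i)<\delta$. Using a remaining index in \eqref{mob}, we obtain $|c_f(\xi)|\leq5D/2$.
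\end{proof}

We now let the basepoint vary. For $f\in H$ and $x\in\tM$ define
\[
c_f(x,\xi)=c_f(\xi)+b_{f\xi}(x)-b_\xi(x).
\]
By \eqref{base}, \eqref{mob} and the cocycle identity,
\begin{align}
P_x(f\xi,f\eta)-P_x(\xi,\eta)&=c_f(x,\xi)+c_f(x,\eta),\label{mobx}\\
c_{f^k}(x,\xi)&=\textstyle\sum_{j=0}^{k-1}c_f(x,f^j\xi).\label{cocycle}
\end{align}
The gradient in $x$ records how $f$ moves the directions at $x$:
\begin{equation}\label{grad}
\nabla c_f(x,\xi)=v_x(\xi)-v_x(f\xi).
\end{equation}
The next lemma is the key point. On a bounded subgroup, it bounds the cocycle by the \emph{square} of its gradient.

\begin{lemma}\label{quadratic}
Let $L$ be a subgroup of $H$ contained in $C_1$, let $x\in\tM$, and let $0\leq s\leq\frac12$. If $\|\nabla c_f(x,\xi)\|\leq s$ for all $f\in L$ and $\xi\in\bM$, then $|c_f(x,\xi)|\leq2s^2$ for all $f\in L$ and $\xi\in\bM$.
\end{lemma}

\begin{proof}
Fix $f\in L$ and $\xi$, and let $\eta$ be opposite to $\xi$ as seen from $x$, that is, $v_x(\eta)=-v_x(\xi)$. All powers of $f$ lie in $L$, so \eqref{grad} gives $\|v_x(f^i\xi)+v_x(f^j\eta)\|\leq2s$ for all $i,j$. Thus $f^i\xi\neq f^j\eta$, and by \eqref{angle}
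\[
0\leq P_x(f^i\xi,f^j\eta)\leq-\log(1-s^2)\leq2s^2.
\]
Applying \eqref{mobx} to the pair $(\xi,f^j\eta)$, we find
\[
|c_f(x,\xi)+c_f(x,f^j\eta)|\leq2s^2.
\]
We average over $j=0,\dots,k-1$ and use \eqref{cocycle} to get
\[
\Big|c_f(x,\xi)+\frac1k\,c_{f^k}(x,\eta)\Big|\leq2s^2.
\]
Since $|c_{f^k}(x,\eta)|\leq1+2d(o,x)$, the lemma follows by letting $k\to\infty$.
\end{proof}

We combine this with the usual proof of Landau's inequality, which bounds a first derivative in terms of the function and its second derivative.

\begin{proposition}\label{nss}
The group $H$ has no small subgroups.
\end{proposition}

\begin{proof}
Let $B\subset\tM$ be the closed unit ball about $o$, and let $U$ be the set of $f\in C_1$ such that
\[
\|\nabla c_f\|\leq\tfrac1{40}\quad\text{and}\quad\|\nabla^2c_f\|\leq\tfrac1{40}\qquad\text{on }B\times\bM.
\]
These are the derivatives of $b_{f\xi}-b_\xi$. As $\nabla b_\xi(x)$ and $\nabla^2b_\xi(x)$ are uniformly continuous on the compact set $B\times\bM$, the set $U$ is a neighborhood of the identity.

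Let $L\subset U$ be a subgroup, and put
\[
\theta=\sup\{\|\nabla c_f(o,\xi)\|:f\in L,\ \xi\in\bM\},\qquad r=40\theta\leq1.
\]
If $d(o,x)\leq r$, the Hessian bound gives $\|\nabla c_f(x,\xi)\|\leq\theta+r/40=2\theta$ for all $f\in L$ and all $\xi$. Lemma \ref{quadratic} then gives $|c_f(x,\xi)|\leq8\theta^2$ at all such $x$. Now apply Taylor's formula to $c_f(\cdot,\xi)$ along the geodesic of length $r$ that leaves $o$ in the direction of the gradient:
\[
r\,\|\nabla c_f(o,\xi)\|\leq2\cdot8\theta^2+\frac1{40}\cdot\frac{r^2}2=36\theta^2.
\]
Taking the supremum over $f$ and $\xi$ yields $40\theta^2\leq36\theta^2$, so $\theta=0$. By \eqref{grad}, every $f\in L$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
By Lemma \ref{compact}, $C_1$ is a compact neighborhood of the identity. Now apply Proposition \ref{nss} and Theorem \ref{gy}.
\end{proof}

\section{The Symmetric Model: Proof of Theorem \ref{main}}\label{sec:model}

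We first transfer the hypothesis of Theorem \ref{main} to the boundary.

\begin{proposition}\label{embed}
There is a continuous injective homomorphism $G_c\to H$ which sends the class of each deck transformation to its boundary map.
\end{proposition}

\begin{proof}
Let $\psi\in G$. The fibers of $v\mapsto v_+$ and of $v\mapsto v_-$ are the flow saturations of the leaves of $W^s$ and of $W^u$, so $\psi$ permutes them. Hence there are bijections $f_\pm$ of $\bM$ with $(\psi v)_\pm=f_\pm(v_\pm)$. Distinct points $\xi,\eta$ are the endpoints of a geodesic, so $f_+(\xi)\neq f_-(\eta)$. As $f_+$ is onto, this forces $f_+=f_-=:f$. The formula $f(\xi)=(\psi v_o(\xi))_+$, used for $\psi$ and $\psi^{-1}$, shows that $f$ is a homeomorphism and that the homomorphism $\psi\mapsto f$ is continuous.

The function $\beta_+-\beta_+\circ\psi$ is constant along the leaves of $W^s$ and along the flow, so it has the form $c_+(v_+)$. Likewise $\beta_--\beta_-\circ\psi$ has the form $c_-(v_-)$. Equation \eqref{base} at $x=\pi v$ reads $P_o(v_+,v_-)=-\beta_+(v)-\beta_-(v)$. Subtracting it from the same equation for $\psi v$ gives
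\[
\Delta_f(\xi,\eta)=c_+(\xi)+c_-(\eta)\qquad\text{for all }\xi\neq\eta.
\]
Since $\Delta_f$ is symmetric, \eqref{mob} holds with $c_f=(c_++c_-)/2$, so $f\in H$.

If $f$ is the identity, then $\psi$ preserves each orbit of the flow, and the last display shows that $c_+$ is a constant $t$. Thus $\psi=\varphi^t$. Conversely, each $\varphi^t$ induces the identity on $\bM$.
\end{proof}

\begin{lemma}\label{centralizer}
Every non-trivial normal subgroup $N$ of $H$ has trivial centralizer in $H$.
\end{lemma}

\begin{proof}
Take $f\in N$ with $f\neq1$. The repelling fixed points of elements of $\Gamma$ form a $\Gamma$-invariant, hence dense, subset of $\bM$. So $f\gamma_-\neq\gamma_-$ for some $\gamma\in\Gamma\setminus\{1\}$. The elements $f_k=\gamma^kf\gamma^{-k}$ of $N$ then satisfy $f_k\xi\to\gamma_+$ for all $\xi\neq\gamma_+$. If $z$ centralizes $N$, choose $\xi\notin\{\gamma_+,z^{-1}\gamma_+\}$ to get
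\[
z\gamma_+=\lim_{k\to\infty}zf_k\xi=\lim_{k\to\infty}f_kz\xi=\gamma_+.
\]
So the centralizer of $N$ fixes $\gamma_+$. Being normal in $H$, it fixes every point of the dense set $\Gamma\gamma_+$, and is therefore trivial.
\end{proof}

\begin{proposition}\label{model}
If $H$ is not discrete, then it is isomorphic to an open subgroup of $\Aut(\h)$ with $\h$ semisimple. The associated symmetric space $Y$ is as in Theorem \ref{cartan}(b), and $\Gamma$ acts on it freely, properly and cocompactly.
\end{proposition}

\begin{proof}
By Theorem \ref{lie}, $H$ is a Lie group with identity component $H^0\neq1$. Let $\h$ be its Lie algebra. If the solvable radical of $H^0$ were non-trivial, the last non-trivial term of its derived series would be an abelian normal subgroup of $H$, contrary to Lemma \ref{centralizer}. So $\h$ is semisimple. The homomorphism $\Ad\colon H\to\Aut(\h)$ is then a local isomorphism, because $\h$ has no center and all its derivations are inner. Its kernel is the centralizer of $H^0$, which is trivial by the same lemma. This proves the first assertion.

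Let $H$ act on $Y$ as in Theorem \ref{cartan}(a). The subgroup $\Gamma$ acts properly because it is discrete, freely because it is also torsion-free, and cocompactly because $H=\Gamma C_R$. By the \v{S}varc--Milnor lemma, $Y$ is quasi-isometric to $\tM$. Thus $Y$ is unbounded and Gromov hyperbolic \cite[I.8.19 and III.H.1.9]{bh}, so it is not a point and contains no flat plane.
\end{proof}

\begin{proposition}\label{lengths}
If $H$ is not discrete, then $M$ is homothetic to the locally symmetric manifold $M_0=\Gamma\backslash Y$.
\end{proposition}

\begin{proof}
Fix $y\in Y$, let $Q<H$ be its compact stabilizer, and let $(a_t)$ be a one-parameter subgroup of $H$ such that $t\mapsto a_ty$ is a unit speed geodesic. The function $t\mapsto|a_t|$ is continuous and subadditive, so $|a_t|/t$ converges to some $\kappa\geq0$ as $t\to\infty$.

Let $f\in H$ and $t=d_Y(y,fy)$. Since $Q$ is transitive on the unit vectors at $y$, we have $f\in Qa_tQ$. Hence $|f|$ and $|a_t|$ differ by at most $2\max_{q\in Q}|q|$, and so
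\[
\frac{|f|}{d_Y(y,fy)}\longrightarrow\kappa\qquad\text{as }d_Y(y,fy)\to\infty.
\]
Apply this to the powers of any $\gamma\in\Gamma\setminus\{1\}$. By \eqref{norm},
\[
\ell_M(\gamma)=\lim_{k\to\infty}\frac{|\gamma^k|}k=\kappa\lim_{k\to\infty}\frac{d_Y(y,\gamma^ky)}k=\kappa\,\ell_{M_0}(\gamma).
\]
In particular $\kappa>0$. After multiplying distances in $M_0$ by $\kappa$, Theorem \ref{mls} shows that $M$ and $M_0$ are isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G_c$ is not discrete, then by Proposition \ref{embed} neither is $H$. By Proposition \ref{lengths}, $M$ is locally symmetric, and by Theorem \ref{cartan}(b) its sectional curvature is constant or has range $[-4\lambda,-\lambda]$ for some $\lambda>0$. No such interval lies in $(-4,-1]$, so under the pinching hypothesis the curvature is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hidden}]
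By Proposition \ref{lengths}, $H$ is discrete. The compact sets $C_R$ are then finite, so $\Gamma$ has finite index in $H$ by Lemma \ref{compact}, and hence in $G_c$ by Proposition \ref{embed}.
\end{proof}

\end{document}
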